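\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title{The Maximum Number of Cliques in an Expander\\ of Given Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t$ exceed an absolute constant. We show that a graph on $n \gg d$ vertices with maximum degree $d$ and second eigenvalue $\lambda=\Omega(d)$ has at most $(1+o(1))\frac{n}{t!}\left[q(\lambda+1)^{t-1}+r^{t-1}\right]$ cliques of size $t$, where $d+1=q(\lambda+1)+r$, $0\le r<\lambda+1$. This is sharp for every ratio $\lambda/d$. For all $t\ge3$, we determine the gap between the maximum and the basic eigenvalue bound to within a factor of $6$.
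\end{abstract}

\section{Introduction}

Fix a bound $d$ on the degrees of an $n$-vertex graph. Gan, Loh, and Sudakov \cite{GLS} conjectured, and Chase \cite{Chase} proved, that the number of cliques of any size $t\ge3$ is largest for a disjoint union of as many copies of $K_{d+1}$ as possible and one smaller clique. This graph is highly disconnected. Requiring connectivity costs little, since one can rewire a single edge in each clique; see \cite{GHJR} for triangles in connected regular graphs. We ask what it costs to require expansion.

For a real number $0\le\lambda\le d$, call a graph an \emph{$(n,d,\lambda)$-expander} if it has $n$ vertices, maximum degree at most $d$, and second largest adjacency eigenvalue at most $\lambda$. We always write
$$d+1=q(\lambda+1)+r,\qquad q\in\mathbb N,\quad 0\le r<\lambda+1 .$$
In asymptotic statements, $t$ is fixed, $(d+1)/(\lambda+1)$ is bounded, and $n/d\to\infty$. The degree may be fixed or growing. This is far from the pseudorandom range \cite{KS}, in which the eigenvalues determine the clique counts.

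Summing the cubes of the eigenvalues shows that an $(n,d,\lambda)$-expander has at most $(nd\lambda+d^3)/6$ triangles. For cliques of size $t$, the corresponding bound is $(1+o(1))\frac n{t!}(d+1)(\lambda+1)^{t-2}$. We call this the \emph{eigenvalue bound}.

In the other direction, one can place a near-copy of the Gan-Loh-Sudakov graph in every neighborhood. Take $m'\ge m$, and join two distinct elements of $[m]^q\times[m']\times[\ell]$ if they agree in one of the first $q+1$ coordinates. The adjacency matrix $A$ satisfies $A+I=J-(J-I)\otimes\dots\otimes(J-I)\otimes J$, where $J$ denotes an all-ones matrix. So we may take $\lambda+1=n/m$, and then $d+1=(q+m/m'+O(1/m))(\lambda+1)$. Each vertex lies in $q$ cliques of size $n/m$ and one of size $n/m'$, any two of which share at most $n/m^2$ vertices. Letting $m,\ell\to\infty$, we obtain regular graphs with any prescribed limit of $\lambda/d$ in $(0,1]$ and with at least $(1-o(1))\frac n{t!}[q(\lambda+1)^{t-1}+r^{t-1}]$ cliques of size $t$.

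Our main result is that these graphs are asymptotically optimal for all but finitely many $t$.

\begin{theorem}\label{main}
There is an absolute constant $t_0$ such that, for every $t\ge t_0$, the number of cliques of size $t$ in an $(n,d,\lambda)$-expander is at most
$$(1+o(1))\,\frac n{t!}\left[q(\lambda+1)^{t-1}+r^{t-1}\right].$$
\end{theorem}

If every neighborhood induced a graph of maximum degree $\lambda$, this would follow from Chase's theorem. Expansion gives only an asymptotic bound of $\lambda$ on the largest eigenvalue of each neighborhood, and that is not enough. Indeed, two cliques of size $(1-\eps)\lambda$ sharing $\eps\lambda$ vertices have largest eigenvalue below $\lambda$. For small $\eps$, they contain more cliques of size $t-1$ than disjoint cliques of sizes $\lambda$ and $(1-3\eps)\lambda$ do. The proof must therefore average over the graph.

Our starting point is the following lemma, which finds near-cliques wherever the eigenvalue bound is close to tight.

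\begin{lemma}\label{key}
Let $H$ be a graph with largest eigenvalue at most $\mu-1$. Choose an ordered pair of equal or adjacent vertices uniformly at random. Let $S$ be the intersection of their closed neighborhoods, and let $m$ be the number of ordered pairs of distinct non-adjacent vertices in $S$. Then $\mathbb E[(\mu-\#S)^2+m]\le2\mu(\mu-\mathbb E\,\#S)$.
\end{lemma}

We use it to build one family of near-cliques for the whole graph. Expansion forces a near-clique that overlaps others to have few vertices or many missing edges. We show that, on average, this loses more than the overlaps gain.

The constant $t_0$ is very large, and we have not been able to prove Theorem \ref{main} for triangles. For small $t$ we prove the following weaker bound. The construction above gives the same expression with $1$ in place of $\frac16$.

\begin{theorem}\label{all}
For every $t\ge3$, the number of cliques of size $t$ in an $(n,d,\lambda)$-expander is at most
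$$(1+o(1))\,\frac n{t!}\left[(d+1)(\lambda+1)^{t-2}-\frac16\,r\left((\lambda+1)^{t-2}-r^{t-2}\right)\right].$$
\end{theorem}

Thus, for large degrees, the eigenvalue bound is asymptotically attainable exactly when $d/\lambda$ tends to an integer. We can also describe the graphs that come close to it.

\begin{theorem}\label{structure}
For every $\eta>0$ there is $\zeta>0$ such that the following holds once $n/d$ is large. Any $(n,d,\lambda)$-expander with at least $(1-\zeta)n(d+1)(\lambda+1)/6$ triangles has a family of vertex sets such that each set has $(1\pm\eta)(\lambda+1)$ vertices and spans at most $\eta(\lambda+1)^2$ non-edges, any two sets share at most $\eta(\lambda+1)$ vertices, and all but $\eta nd$ edges lie inside one of the sets.
\end{theorem}

Building a geometry of cliques out of common neighborhoods is an idea of Bose \cite{Bose} and Neumaier \cite{Neu}, who applied it to strongly regular graphs. Theorem \ref{structure} is an approximate analogue that assumes no regularity. Gupta, Roughgarden, and Seshadhri \cite{GRS} found dense clusters capturing a constant fraction of the triangles in any triangle-dense graph, with no assumption on the spectrum.

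Finally, our bounds can be read as Alon-Boppana theorems. Chapman, Linial, and Peled \cite{CLP} proved that a $d$-regular graph with $b$ triangles on every edge has second eigenvalue at least $b+2\sqrt{d-b-1}-o(1)$, and gave tight examples in which $b+1$ divides $d$. The next bound is stronger when $b$ is much larger than $d^{3/4}$ and $d/b$ is bounded away from the integers.

\begin{corollary*}
Fix integers $0\le b<d$, and let $a$ be the remainder of $d+1$ modulo $b+1$. If the average edge of a $d$-regular graph on $n$ vertices lies in at least $b$ triangles, then its second eigenvalue is at least $b+\frac{a(b+1-a)}{7(d+1)}-o(1)$.
\end{corollary*}

\section{Notation}

From now on every vertex counts as adjacent to itself, and $N[v]$ is the set of vertices adjacent to $v$. A \emph{$j$-clique} is an ordered $j$-tuple of pairwise adjacent vertices, so repetitions are allowed. For a clique $K$, let $N[K]=\bigcap_{v\in K}N[v]$.

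We give each vertex mass $1/\mu$, where $\mu$ will be slightly larger than $\lambda+1$, and we give tuples the product measure. We write $|S|$ for the mass of $S$. Integrals, norms, and inner products refer to this measure. Let $W$ be the operator $(Wf)(v)=\int_{N[v]}f$, whose matrix is $(A+I)/\mu$, and let $W_U$ be its principal submatrix on $U$. Let $k_j(U)$ be the mass of the $j$-cliques in $U$. Put $e(S,T)=\langle1_S,W1_T\rangle$, $e(S)=e(S,S)=k_2(S)$, and
$$m(S)=|S|^2-e(S),\qquad \delta(S)=|S|-e(S)=|S|(1-|S|)+m(S),\qquad Q(S)=(1-|S|)^2+m(S).$$
Lastly, write $y_+=\max(y,0)$, and put
$$p=t-1,\qquad x=\frac{d+1}{\lambda+1}=q+s,\qquad \rho=1-s,\qquad g(u)=1-(1-u)^p,\qquad\sigma=g(\rho).$$
Our target is $F:=q+s^p=q+1-\sigma$. Note that $1\le\sigma/\rho\le p$.

\section{Proof of Theorem \ref{main}}

We first dispose of the largest eigenvalue.

\begin{lemma}\label{reduce}
Fix $M$, and let $\mu=(\lambda+1)/(1-M^2\sqrt{d/n})$. One can delete at most $\sqrt{dn}$ vertices from an $(n,d,\lambda)$-expander so that the remaining graph has $|N[v]|\le x$ for all $v$ and satisfies
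\begin{equation}\label{H}
\langle f,Wf\rangle\le\|f\|_2^2\qquad\text{whenever }\|f\|_1\le M\|f\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\phi$ be an eigenvector for the largest eigenvalue, with $\sum\phi(v)^2=1$. For every $f$ we have $f^T(A+I)f\le(\lambda+1)\sum f(v)^2+d\,(\sum\phi(v)f(v))^2$. Delete the vertices with $\phi(v)^2>(dn)^{-1/2}$. For $f$ supported on the other vertices, dividing by $\mu^2$ gives $\langle f,Wf\rangle\le\frac{\lambda+1}\mu\|f\|_2^2+\sqrt{d/n}\,\|f\|_1^2$.
\end{proof}

The deleted vertices lie in $o(n\mu^p)$ cliques of size $t$. The remaining graph has at most $\frac{\mu^p}{t!}\sum_vk_p(N[v])$ such cliques. So our task is the following.

\begin{proposition*}
Let $p$ exceed an absolute constant, and let $M$ be large in terms of upper bounds on $x$ and $1/\rho$. If a graph satisfies \eqref{H} and has $|N[v]|\le x$ for all $v$, then the average of $k_p(N[v])$ over $v$ is at most $F$.
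\end{proposition*}

We work in such a graph. By Cauchy-Schwarz, \eqref{H} applies to every $f$ supported on a set $U$ with $|U|\le10x$. For such $U$, Perron-Frobenius puts all eigenvalues of $W_U$ in $[-1,1]$, and so $\delta(U)\ge0$. Applying the last inequality to $U\cap N[K]$ and integrating over the $(j-1)$-cliques $K$ in $U$ gives
\begin{equation}\label{mono}
k_{j+1}(U)\le k_j(U)\le|U|\qquad(j\ge1).
\end{equation}
We now prove the lemma from the introduction, restated in our notation.

\medskip\noindent\textbf{Lemma \ref{key}.} \emph{If $\|W_U\|\le1$, then $\int Q(U\cap N[y]\cap N[w])\le2(k_2(U)-k_3(U))$, where the integral is over the $2$-cliques $(y,w)$ in $U$.}

\begin{proof}
Let $c(y,w)=|U\cap N[y]\cap N[w]|$, and let $\lambda_i$ be the eigenvalues of $W_U$. The integral of the term $m(\cdot)$ counts non-adjacent pairs together with two adjacent common neighbors. Hence the left side is at most
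$$\int_{\text{adjacent}}(1-c)^2+\int_{\text{non-adjacent}}c^2=\tr(W_U^2-W_U)^2=\sum\lambda_i^2(1-\lambda_i)^2\le2\sum\lambda_i^2(1-\lambda_i).$$
The last sum equals $k_2(U)-k_3(U)$.
\end{proof}

\begin{lemma}\label{outside}
If $|S|\le10x$, then $\int_{w\notin S}|N[w]\cap S|^2\le\delta(S)$.
\end{lemma}

\begin{proof}
Call the integral $\Theta$. Let $f=1$ on $S$, and $f(w)=|N[w]\cap S|$ elsewhere. Since $\|f\|_1\le(1+x)|S|$ and $\|f\|_2^2\ge|S|$, we may apply \eqref{H}. It gives $e(S)+2\Theta\le\langle f,Wf\rangle\le|S|+\Theta$.
\end{proof}

Let $0<\eta\le10^{-6}$ and $\gamma=\eta^8$. Call a set $S$ a \emph{seed} if $Q(S)\le\gamma$.

\begin{lemma}\label{clusters}
There is a family of sets, called \emph{clusters}, with the following properties.
\begin{itemize}
\item[(a)] Each cluster $C$ has $\big||C|-1\big|\le\eta^3$ and $m(C)\le\eta^3$, and $|C\setminus N[v]|\le2\eta$ for all $v\in C$.
\item[(b)] Distinct clusters have $|C\cap C'|\le\eta$.
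\item[(c)] If $K$ is a clique and $N[K]$ contains a seed, then $K$ lies in a cluster.
\end{itemize}
\end{lemma}

\begin{proof}
A seed has $\big||S|-1\big|\le\eta^4$ and $\delta(S)\le2\eta^4$. Let $S,S'$ be seeds and $c=|S\cap S'|$. Since $e(S\cup S')+e(S\cap S')\ge e(S)+e(S')$ and $\delta(S\cup S')\ge0$, we get
$$c(1-c)\le\delta(S\cap S')\le\delta(S)+\delta(S')\le4\eta^4 .$$
So $c\le8\eta^4$ or $c\ge1-8\eta^4$.

Take a maximal family of seeds whose pairwise intersections have mass at most $8\eta^4$. Replace each member $S$ by the cluster $C=\{v:|S\setminus N[v]|\le\eta\}$. Then $|S\setminus C|\le m(S)/\eta\le\eta^7$, and Lemma \ref{outside} gives $|C\setminus S|\le2\eta^4/(1-2\eta)^2\le3\eta^4$. This implies (a) and (b).

For (c), let $S'\subseteq N[K]$ be a seed. By maximality, $|S\cap S'|\ge1-8\eta^4$ for some member $S$. Every $v\in K$ then has $|S\setminus N[v]|\le|S\setminus S'|\le9\eta^4\le\eta$.
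\end{proof}

For the rest of this section, $\eta=10^{-6}$ and $p$ is large. Define the \emph{defect} of a cluster by
$$\eps(C)=(1-|C|)_++3m(C).$$
Note that $\delta(C)\le\eps(C)\le\eta$. The next two lemmas say that defect costs cliques and that overlaps force defect.

\begin{lemma}\label{inside}
For every cluster $C$ and every $j\ge20$, we have $k_j(C)\le(1-\eps(C))^j$.
\end{lemma}

\begin{proof}
Let $a=|C|$, $a_0=\min(a,1)$, and $\nu=m(C)/a^2$. Since $\delta(C)\ge0$, we have $a(1-\nu)\le a_0$. Choose $20$ vertices of $C$ independently and uniformly. Each of the $190$ pairs is non-adjacent with probability $\nu$. By Lemma \ref{clusters}(a), two given pairs are both non-adjacent with probability at most $3\eta\nu$. By inclusion-exclusion, some pair is non-adjacent with probability at least $189\nu$. Hence
$$k_{20}(C)\le a^{20}(1-\nu)^{189}\le a_0^{20}(1-\nu)^{169}.$$
Now $k_{i+i'}(C)\le k_i(C)k_{i'}(C)$, and $k_{i+1}(C)\le a_0k_i(C)$ by \eqref{mono}. As $169\lfloor j/20\rfloor\ge4j$, we get $k_j(C)^{1/j}\le a_0(1-\nu)^4\le a_0-3m(C)=1-\eps(C)$.
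\end{proof}

\begin{lemma}\label{overlap}
Every vertex lies in at most $2x$ clusters, and distinct clusters satisfy $|C\cap C'|\le e(C,C')$. Moreover:
\begin{itemize}
\item[(a)] Let $C_1,\dots,C_j$ be at most $4x$ distinct clusters, and let $R$ be disjoint from them, with $|R|\le x$. Then, with $E=\sum_i\eps(C_i)$,
$$\sum_{i<l}|C_i\cap C_l|\le E,\qquad\sum_{i<l}e(C_i,C_l)\le2E,\qquad e(R)+\sum_ie(C_i,R)\le|R|+E.$$
\item[(b)] For every cluster $C$ and every $\omega\ge\min(\eta,\rho)$,
$$\sum_{C'\ne C,\ \eps(C')\le\omega}|C\cap C'|\,e(C,C')\le6\,\omega\,\eps(C).$$
\end{itemize}
\end{lemma}

\begin{proof}
For distinct clusters let $c=|C\cap C'|$ and $I(C,C')=e(C,C')-c$. Counting adjacent pairs with an end in $C\cap C'$ gives $e(C,C')\ge2c(1-3\eta)-c^2\ge\frac32c$. Hence $c\le2I(C,C')$ and $e(C,C')\le3I(C,C')$. For $f=\sum_Cy_C1_C$ we have
\begin{equation}\label{form}
\|f\|_2^2-\langle f,Wf\rangle=\sum_Cy_C^2\,\delta(C)-2\sum_{\{C,C'\}}y_Cy_{C'}I(C,C').
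\end{equation}
Applying \eqref{H} to $1_R+\sum_i1_{C_i}$ therefore gives
$$e(R)+2\sum_ie(C_i,R)+2\sum_{i<l}I(C_i,C_l)\le|R|+E .$$
This proves (a), taking $R=\emptyset$ for the first two bounds. If $v$ lay in $j=\lfloor2x\rfloor+1$ clusters, then (a) would give $|N[v]|\ge j(1-3\eta)-j\eta>x$, which is false.

For (b), let $y_C=1$, let $y_{C'}=I(C,C')/\omega$ for the clusters $C'$ in the sum, and let all other coefficients be $0$. As each vertex lies in at most $2x$ clusters, $\sum_{C'}e(C,C')\le4x^2$. So $\|f\|_1\le2+8x^2/\omega$ and $\|f\|_2\ge\frac12$, and \eqref{H} applies. In \eqref{form}, the pairs not involving $C$ make a nonpositive contribution. Hence
$$0\le\eps(C)+\sum_{C'}\frac{I(C,C')^2}\omega-2\sum_{C'}\frac{I(C,C')^2}\omega,$$
that is, $\sum_{C'}I(C,C')^2\le\omega\,\eps(C)$. This implies (b).
\end{proof}

We now look at a single vertex $v$. For a cluster $C\ni v$, let
$$u(v,C)=\max\big(\eps(C),\,1-|C\cap N[v]|\big)\le3\eta .$$
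List the clusters containing $v$ as $C_1,\dots,C_j$, so that the numbers $u_i=u(v,C_i)$ are nondecreasing. Put
$$R=N[v]\setminus\bigcup_iC_i,\qquad\beta=\sum_{i<l}e(C_i,C_l),\qquad z=|R|+\sum_iu_i,\qquad L=e(R,N[v]).$$
We write $R(v)$, $z(v)$, $L(v)$ when $v$ varies. Lemmas \ref{inside} and \ref{overlap} give
\begin{equation}\label{basic}
k_p(C_i\cap N[v])\le1-g(u_i),\qquad|R|+j\le x+\sum_iu_i+\beta,\qquad\beta\le2\sum_iu_i,\qquad L\le z .
\end{equation}
Call a clique in $N[v]$ \emph{loose} if it lies in none of the $C_i$. Let $\xi=1/400$.

\begin{lemma}\label{loose}
The loose $p$-cliques in $N[v]$ have mass at most $\xi L+2\beta$. If $j\in\{q,q+1\}$, then those meeting $C_1\cup\dots\cup C_q$ have mass at most $\beta+\xi\sum_{i\le q}e(C_i,N[v]\setminus C_i)$.
\end{lemma}

\begin{proof}
Let $K$ be loose and $U\subseteq N[v]\cap N[K]$. By Lemma \ref{clusters}(c), $U$ contains no seed. Lemma \ref{key} then gives $k_3(U')\le(1-\gamma/2)k_2(U')$ for all $U'\subseteq U$. Taking $U'=U\cap N[K']$ and integrating over the $(i-2)$-cliques $K'$ in $U$, we get
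\begin{equation}\label{decay}
k_{i+1}(U)\le(1-\gamma/2)\,k_i(U)\qquad(i\ge2).
\end{equation}
We take $p$ so large that $2p^2(1-\gamma/2)^{p-4}\le\xi$. Each vertex of $R$ is a loose $1$-clique. So, by \eqref{mono} and \eqref{decay}, the $p$-cliques meeting $R$ have mass at most $p(1-\gamma/2)^{p-3}L\le\xi L$.

Say that a clique \emph{leaves} $C_i$ if it contains a loose pair $(y,w)$ with $y\in C_i$ and $w\notin C_i$. We claim that, for any $U\subseteq N[v]$,
\begin{equation}\label{leave}
\text{the $p$-cliques in $U$ that leave $C_i$ have mass at most }\xi\,e(C_i,U\setminus C_i).
\end{equation}
Let $X$ be obtained from $W_U$ by keeping the entries with row in $C_i$ and column outside $C_i$, and setting the others to zero. In a $4$-clique $(y,w,a,a')$ in $U$ with $y\in C_i$ and $w\notin C_i$, one of the pairs $aw$, $ya$ also has exactly one end in $C_i$. So these $4$-cliques have mass at most
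$$\tr(XX^TW_U^2)+\tr(X^TXW_U^2)\le2\tr(XX^T)\le2e(C_i,U\setminus C_i).$$
Choosing the positions of $y$ and $w$ and applying \eqref{decay} proves \eqref{leave}.

Let $O$ be the set of vertices of $N[v]$ lying in at least two of the $C_i$. By \eqref{mono}, $k_p(O)\le|O|\le\beta$. Consider a loose clique that avoids $R$ and is not inside $O$. It has a vertex $y$ lying in exactly one cluster $C_i$, and a vertex $w\in C_l\setminus C_i$ for some $l\ne i$. It therefore leaves both $C_i$ and $C_l$. By \eqref{leave} with $U=N[v]\setminus R$, such cliques have mass at most $2\xi\beta\le\beta$. This proves the first bound.

For the second bound, take a loose clique that meets some $C_i$ with $i\le q$ and is not inside $O$. If it meets $R$, it leaves $C_i$. Otherwise it leaves two clusters, one of which has index at most $q$. Now apply \eqref{leave} with $U=N[v]$.
\end{proof}

When $\rho$ is tiny, we need to move the error term $L$ between vertices. Let $L^*=4z\min(1,|R|)$.

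\begin{lemma}\label{transfer}
We have $\int L(v)\le\int L^*(v)$.
\end{lemma}

\begin{proof}
We have $w\in R(v)$ exactly when $v$ and $w$ are adjacent and share no cluster, which is a symmetric relation. For such a pair, a common neighbor lies in $R(v)$, in $R(w)$, or in $C\cap C'$ for distinct clusters $C\ni v$ and $C'\ni w$. So $|N[v]\cap N[w]|\le z(v)+z(w)$ by Lemma \ref{overlap}(a). Now $L(v)=\int_{w\in R(v)}|N[v]\cap N[w]|$. Counting each pair at an end where $z$ is larger gives $\int L\le2\int\min(L,2z|R|)\le\int L^*$.
\end{proof}

We also need three facts about $g$.

\begin{lemma}\label{concave}
Let $0\le u\le1$.
\begin{itemize}
\item[(a)] If $u\le3\eta$, then $g(u)\ge100u$.
\item[(b)] If $g(u)\le0.77$, then $g(u)\ge pu/2$.
\item[(c)] If $g(u)\le0.6\sigma$, then $\sigma u/\rho\le(1-\sigma/10)\,g(u)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), $g(u)\ge1-(1-u)^{200}\ge100u$. In (b), we have $e^{-pu}\ge0.23$, so $pu\le3/2$ and $g(u)\ge1-e^{-pu}\ge pu/2$.

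For (c), write the inverse of $g$ as $1-(1-y)^{1/p}=\frac yp(1+\psi(y))$. The power series $\psi$ has no constant term, has nonnegative coefficients, and has linear coefficient at least $1/3$. So $\psi(g(u))\le0.6\,\psi(\sigma)$ and $\psi(\sigma)\ge\sigma/3$. Hence
$$\frac{\sigma u}\rho=g(u)\,\frac{1+\psi(g(u))}{1+\psi(\sigma)}\le g(u)\left(1-\frac{0.4\,\psi(\sigma)}{1+\psi(\sigma)}\right)\le g(u)\left(1-\frac\sigma{10}\right).\qedhere$$
\end{proof}

We distinguish two ranges of $\rho$.
\begin{itemize}
\item If $\rho\ge1/p$, then $\sigma\ge1/2$. We put $\omega=\eta$ and $\tilde k(v)=k_p(N[v])$.
\item If $\rho<1/p$, then $p\rho/2\le\sigma\le0.64$. We put $\omega=3\rho$ and $\tilde k(v)=k_p(N[v])+\xi(L^*(v)-L(v))$.
\end{itemize}
By Lemma \ref{transfer}, it suffices to bound the average of $\tilde k$. Call a cluster $C$ \emph{good} if $g(\eps(C))\le0.6\sigma$. Let $\Gamma(v)$ be the sum of $g(\eps(C))$ over the good clusters $C\ni v$ with $u(v,C)=\eps(C)$. For $v\in C$, let
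$$\chi_C(v)=e(C,N[v]\setminus C),\qquad\beta_C(v)=\sum_{C'\ni v,\ C'\ne C,\ \eps(C')\le\omega}e(C,C').$$

\begin{lemma}\label{local}
For every vertex $v$,
$$\tilde k(v)\le F-\frac\sigma{10}\Gamma(v)+\sum_{\text{\rm good }C\ni v}\big(3p\,\beta_C(v)+2\sigma\chi_C(v)\big).$$
\end{lemma}

\begin{proof}
Let $\Delta=\sum_{i\le j}g(u_i)$. Then $\Delta\ge\Gamma(v)$, and $\sum u_i\le\Delta/100$ by Lemma \ref{concave}(a). By \eqref{basic} and Lemma \ref{loose},
\begin{equation}\label{first}
k_p(N[v])\le j-\Delta+\xi L+2\beta .
\end{equation}
Also, \eqref{basic} gives $2\beta\le\Delta/25$ and $0\le z\le x-j+\Delta/25$. Both $\xi L$ and $\xi L^*$ are at most $z/100$, so
$$\tilde k(v)\le j+\frac{x-j}{100}-0.95\,\Delta .$$
This is at most $F-\Delta/10$, and we are done, in each of the following situations:
\begin{itemize}
\item $j\le q-1$, since then $j+(x-j)/100\le q$;
\item $j\ge q+2$, since then $j-q\le2(j-x)\le0.08\,\Delta$;
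\item $j=q+1$ and $\Delta\ge1.2\sigma$, since then $j=F+\sigma\le F+0.84\,\Delta$;
\item $j=q$, and either $\Delta\ge0.1$ or $\rho<1/p$, since then $0.01\le s^p+\Delta/10$.
\end{itemize}
So assume that either $j=q+1$ and $\Delta<1.2\sigma$, or else $j=q$, $\Delta<0.1$, and $\rho\ge1/p$. In both situations $g(u_i)\le0.6\sigma$ for $i\le q$, so $C_1,\dots,C_q$ are good. Moreover $\eps(C_i)\le\omega$ for all $i\le j$. This is clear if $\omega=\eta$. Otherwise $g(u_i)<1.2\sigma<0.77$, and Lemma \ref{concave}(b) gives $u_i\le2.4\sigma/p\le3\rho$. Hence $\beta\le\sum_{i\le q}\beta_{C_i}(v)$. With $\chi=\sum_{i\le q}\chi_{C_i}(v)$, it remains to prove
\begin{equation}\label{goal}
\tilde k(v)\le F-\frac\sigma{10}\Gamma(v)+3p\beta+2\sigma\chi .
\end{equation}

\smallskip\noindent\emph{Case 1: $j=q+1$ and $g(u_{q+1})\le0.77$.} Here $z\le\Delta/25\le1$, so $\xi L^*\le|R|$. Also $L\le e(R)+\chi+e(C_{q+1},R)\le3|R|+\chi$. In either range of $\rho$, then, \eqref{first} gives
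$$\tilde k(v)\le q+1-\Delta+|R|+2\beta+2\sigma\chi .$$
Let $\hat g(u)=\sigma\min(u/\rho,1)+(u-\rho)_+$ for $u\ge0$. This function is increasing, concave, and $p$-Lipschitz, and $\hat g(0)=0$. In particular it is subadditive. We have $g(u_i)\ge\hat g(u_i)$ for all $i$, because $g$ is concave and $g'\ge0.23p\ge1$ on $[0,u_i]$. For the clusters counted by $\Gamma(v)$, Lemma \ref{concave}(c) improves this by $\sigma g(u_i)/10$. By \eqref{basic}, $\sum u_i\ge\rho+|R|-\beta$. Therefore
$$\Delta-\frac\sigma{10}\Gamma(v)\ge\hat g\Big(\sum_iu_i\Big)\ge\hat g(\rho+|R|)-p\beta=\sigma+|R|-p\beta,$$
and \eqref{goal} follows.

\smallskip\noindent\emph{Case 2: $j=q$, or $j=q+1$ and $g(u_{q+1})>0.77$.} Here $\rho\ge1/p$, so $\tilde k(v)=k_p(N[v])$, and only $C_1,\dots,C_q$ can contribute to $\Gamma(v)$. Let $U=N[v]\setminus(C_1\cup\dots\cup C_q)$ and $y=\sum_{i\le q}u_i+\beta$. Then $|U|\le s+y$, so
$$k_p(U)\le\min\big((s+y)^p,\,s+y\big)\le s^p+\frac\sigma\rho\,y .$$
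The last step uses convexity if $y\le\rho$, and $\sigma/\rho\ge1$ if $y>\rho$.

A $p$-clique in $N[v]$ that lies in none of $C_1,\dots,C_q,U$ meets $C_1\cup\dots\cup C_q$, and it either is loose or lies in $C_{q+1}$. The first kind has mass at most $\beta+\xi\chi$ by Lemma \ref{loose}. The second kind has mass at most $p\beta\,k_{p-1}(C_{q+1})\le p\beta$ by Lemma \ref{inside}. Hence
$$\tilde k(v)\le q+s^p-\sum_{i\le q}\Big(g(u_i)-\frac\sigma\rho u_i\Big)+(2p+1)\beta+\xi\chi .$$
Now Lemma \ref{concave}(c) gives \eqref{goal}.
\end{proof}

It remains to average.

\begin{proof}[Proof of the Proposition]
Integrate Lemma \ref{local} over $v$, and collect the terms belonging to one good cluster $C$. By Markov's inequality, the vertices $v\in C$ with $|C\setminus N[v]|>3m(C)$ have mass at most $1/3$. All other vertices of $C$ have $u(v,C)=\eps(C)$. So $C$ contributes at least $g(\eps(C))/2\ge p\,\eps(C)/4$ to $\int\Gamma$. By Lemmas \ref{overlap}(b) and \ref{outside},
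$$\int_C\beta_C\le6\,\omega\,\eps(C),\qquad\int_C\chi_C=\int_{w\notin C}|N[w]\cap C|^2\le\eps(C).$$
Therefore
$$\int(\tilde k(v)-F)\le\Big(-\frac{\sigma p}{40}+18p\,\omega+2\sigma\Big)\sum_{\text{good }C}\eps(C).$$
If $\rho\ge1/p$, then $18p\omega\le\sigma p/80$. If $\rho<1/p$, then $18p\omega\le108\sigma$. In both cases the bracket is negative for large $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\kappa>0$. Choose $M$ large in terms of $1/\kappa$ and the bound on $x$, and apply Lemma \ref{reduce}. If $\rho\ge\kappa$, the Proposition bounds the average of $k_p(N[v])$ by $F$. If $\rho<\kappa$, then \eqref{mono} gives $k_p(N[v])\le q+1\le F+p\kappa$. Since $\mu=(1+o(1))(\lambda+1)$, there are at most $\frac n{t!}(\lambda+1)^p(F+p\kappa+o(1))$ cliques of size $t$. Now let $\kappa\to0$.
\end{proof}

\section{Proofs of Theorems \ref{all} and \ref{structure}}

We again apply Lemma \ref{reduce}. Here $M$ need only be large in terms of $x$, since Lemma \ref{overlap}(b) is not used. Put
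$$D(v)=x-e(N[v])\ge\delta(N[v]),\qquad P(v)=\int_{y\in N[v]}m(N[v]\cap N[y]).$$
The integral of $P$ counts non-adjacent pairs $(w,w')$ together with two adjacent common neighbors. So Lemma \ref{outside}, applied to each $N[w]$, gives
\begin{equation}\label{PD}
\int P\le\int_w\int_{w'\notin N[w]}|N[w]\cap N[w']|^2\le\int D .
\end{equation}

\begin{proof}[Proof of Theorem \ref{all}]
We show that the average of $k_p(N[v])$ is at most $x-(s-s^p)/6$. The eigenvalues $\lambda_i$ of $W_{N[v]}$ satisfy $\lambda_i^2\le1$ and $\sum\lambda_i^2=x-D(v)$. If $p\ge3$, convexity gives
$$k_p(N[v])\le\sum|\lambda_i|^p\le q+s^{p/2}=x-(s-s^{p/2}).$$
This suffices: the function $a\mapsto1-s^a$ is concave and $p/2-1\ge(p-1)/4$, so $s-s^{p/2}\ge(s-s^p)/4$.

Now let $p=2$. Let $h(y)=\{y\}-\{y\}^{3/2}$, where $\{y\}$ is the fractional part. This function is $1$-Lipschitz, so the same convexity argument gives
$$k_2(N[v])-k_3(N[v])=\sum\lambda_i^2-\sum\lambda_i^3\ge h(x-D(v))\ge h(x)-D(v).$$
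On the other hand, with $c(y)=|N[v]\cap N[y]|$ we have $k_3(N[v])=\int_{N[v]}c^2-P(v)$. Hence
$$k_2(N[v])-k_3(N[v])=\int_{N[v]}c(1-c)+P(v)\le\int_{N[v]}(1-c)+P(v)\le D(v)+P(v).$$
So $2D(v)+P(v)\ge h(x)\ge s(1-s)/2$. By \eqref{PD}, the average of $D$ is at least $s(1-s)/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The hypothesis gives $\int D\le(\zeta+o(1))\,xn/\mu$. With $c$ as above, $\|W_{N[v]}\|\le1$ implies $\int_{N[v]}c^2\le|N[v]|$, and so $\int_{N[v]}(1-c)^2\le2D(v)$. Together with \eqref{PD}, this shows that the integral of $Q(N[v]\cap N[y])$ over all $2$-cliques $(v,y)$ is at most $3\int D$.

Take the clusters of Lemma \ref{clusters} with parameter $\min(\eta/2,10^{-6})$ and the corresponding $\gamma$. An edge $vy$ that lies in no cluster has $Q(N[v]\cap N[y])>\gamma$. Including the edges at deleted vertices, there are at most $(3\zeta/\gamma+o(1))\,nd$ such edges. So we may take $\zeta=\eta\gamma/4$.
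\end{proof}

\begin{proof}[Proof of the Corollary]
Let $\lambda$ be the second eigenvalue, which is nonnegative for $n>d+1$. For real $y\in[1,d+1]$, let $\Phi(y)=r_y(y-r_y)$, where $r_y$ is the remainder of $d+1$ modulo $y$. The function $\Phi$ is continuous and piecewise smooth, with $|\Phi'|\le d+1$.

The average closed neighborhood contains at least $db+3d+1\ge(d+1)(b+1)$ ordered pairs of equal or adjacent vertices. The proof of Theorem \ref{all} bounds this average by $(d+1)(\lambda+1)-\Phi(\lambda+1)/6+o(1)$. So $\lambda\ge b-o(1)$, and
$$6(d+1)(\lambda-b)\ge\Phi(\lambda+1)-o(1)\ge\Phi(b+1)-(d+1)(\lambda-b)-o(1).$$
Since $\Phi(b+1)=a(b+1-a)$, the result follows.
\end{proof}

\end{document}
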